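\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}

\title{The Isomorphism Problem for\\ Tree-Automatic Ordinals is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tree-automatic ordinals, i.e., well-orders whose elements are
finite trees and whose order relation is recognized by a finite automaton.
We show that the Cantor normal form of such an ordinal can be computed from
any presentation of its order. Hence the isomorphism problem for
tree-automatic ordinals is decidable. We also decide whether a
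tree-automatic linear order is scattered, and compute its Hausdorff rank
when it is. The proofs can be phrased in terms of a correspondence between the sequential
product of synchronization trees and substitution into contexts.
\end{abstract}

\section{Introduction}\label{Sect:intro}

A basic question about any finite description of an infinite structure is
whether one can tell which structure it describes. For linear orders
described by finite automata, the answer is negative in
general~\cite{KLL}. The best-known positive case is that of ordinals
presented by automata on \emph{words}. These are the ordinals below
$\omega^\omega$~\cite{Delhomme}, and Khoussainov, Rubin and Stephan showed
how to compute their Cantor normal forms~\cite{KRS}. Their method relies on
the first-order definability of division by $\omega$: finitely many such
divisions exhaust any ordinal below $\omega^\omega$.

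Automata on finite \emph{trees} present exactly the ordinals below
$\omega^{\omega^\omega}$, as shown by Delhomm\'e~\cite{Delhomme}. Here
repeated division by $\omega$ need not terminate, and first-order logic no
longer determines the ordinal. Whether isomorphism of tree-automatic
ordinals is decidable has remained open; see~\cite{JKSS}.

As an example, call a finite list of finite lists of natural numbers a
\emph{table}, and call the inner lists its \emph{rows}. We code a number by
a path, and a list by a path from which the codes of its items hang. Each
of the following orders on tables is recognized by a tree automaton.
\begin{enumerate}
\item[(a)] Compare the numbers of rows. If they agree, compare the first
rows that differ, by length and then lexicographically.
\item[(b)] Compare the numbers of rows. If they agree, compare the vectors
of row lengths lexicographically. If these agree too, compare the entries
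lexicographically.
\end{enumerate}
The tables with $r\geq1$ rows have order type $\omega^{\omega\cdot r}$ in
case (a), and $\omega^{\omega+(r-1)}$ in case (b). The two orders thus have
types $\omega^{\omega^2}$ and $\omega^{\omega\cdot2}$. Yet they have the
same domain, and they agree on any two tables that differ only inside one
row. An algorithm must therefore understand how comparisons in unboundedly
many disjoint subtrees are interleaved.

The closest earlier results are the following. Huschenbett showed that one
can decide whether a tree-automatic scattered linear order is
word-automatic, and compute a word-automatic presentation if
so~\cite{Hus12}. With~\cite{KRS}, this solves the problem below
$\omega^\omega$. Jain, Khoussainov, Schlicht and Stephan solved it when the
presentation also contains an automaton for ordinal addition~\cite{JKSS}.
The ordinals below $\omega^{\omega^\omega}$ are also those defined by
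algebraic recursion schemes~\cite{BE}, and Gelle and Iv\'an computed their
normal forms when they are given by ordinal grammars~\cite{GI}. On the
negative side, Kuske proved that isomorphism is undecidable for
tree-automatic \emph{scattered} linear orders~\cite{Kuske}.

Our main contribution is an algorithm that computes the Cantor normal form
of any tree-automatic ordinal from a presentation of the order alone
(Theorem~\ref{Thm:cnf}). The isomorphism problem is therefore decidable
(Corollary~\ref{Cor:iso}). As a second contribution, we decide whether a
tree-automatic linear order is scattered and, if it is, compute its
Hausdorff rank (Theorem~\ref{Thm:rank}). This rank was known to be below
$\omega^\omega$~\cite{Hus13}.

Our argument has a parallel in an idea from the study of algebraic synchronization
trees by Aceto, Carayol, \'Esik and Ing\'olfsd\'ottir~\cite{ACEI}. They
replace a tree $t$ by the operation $t\cdot(-)$, so that sequential product
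becomes substitution for a parameter, and they identify the schemes with
parameters that arise in this way. A running example of theirs is the
equation $X=X\cdot a+a$, which defines the tree $\sum_{n\geq1}a^n$. We read
the action $a$ as the test `split the set into infinitely many consecutive
pieces'. Nesting that equation $k$ times then gives a test for having order
type at least $\omega^{\omega^k}$. Substitution into a context with $n$
variables, under a suitable priority condition, realizes the sequential
product of $n$ tests. The central step is a converse: in a tree-automatic
scattered order, arbitrarily long sequential products are always witnessed
by substitutions (Theorem~\ref{Thm:cascade}). The existence of these
substitutions is a question about a regular tree language.

Several other ingredients have earlier sources. Cutting an interval into
finitely many boxes is Delhomm\'e's technique~\cite{Delhomme}, refined with
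finite colourings by Huschenbett~\cite{Hus13}. The proof that one variable
of a box dominates the others is a form of Arrow's dictator argument, which
is known to extend to semiorders and interval orders~\cite{BlairPollak,Blau}.
A related domination lemma for tuples of positions in words appears
in~\cite{BKL}. The final passage to normal forms by definable quotients
follows~\cite{KRS}. We prove what we need of these ingredients. Beyond
textbook facts, the proofs rely only on Theorems~\ref{Thm:ws2s}
and~\ref{Thm:chain}.

In Section~\ref{Sect:defs} we introduce presentations, ranks and tests.
Section~\ref{Sect:comparison} compares substitution with sequential
product, and Section~\ref{Sect:logic} makes the comparison effective.
Section~\ref{Sect:orders} derives the results on linear orders and
ordinals. Section~\ref{Sect:open} lists some open questions.

\section{Tree-automatic relations and their ranks}\label{Sect:defs}

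This section fixes the two notions that the paper relates: the colour that
an automaton gives to a pair of trees, and the rank of a set with respect
to a relation. We write $[n]$ for $\{1,\ldots,n\}$ and $\oplus$ for the
natural sum of ordinals. Recall that $\oplus$ is strictly increasing in each
argument, and that the ordinals below $\omega^k$ are closed under it.

\subsection{Presentations}

Fix a finite alphabet $\Sigma$ of binary symbols. A \emph{tree} is a finite
term built from $\Sigma$ and a constant $\bot$, the empty tree. By
convention, $\bot$ has root label $\Box\notin\Sigma$, and both of its
subtrees are $\bot$.

A deterministic bottom-up automaton on pairs of trees has a finite state
set $Q$, a state $q_0$ and a map
$\delta:(\Sigma\cup\{\Box\})^2\times Q^2\to Q$. It gives each pair of trees
a \emph{colour} $c(s,t)\in Q$. We put $c(\bot,\bot)=q_0$, and otherwise
\[
c(s,t)=\delta\bigl(\sigma,\tau,c(s_0,t_0),c(s_1,t_1)\bigr),
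\]
where $\sigma,\tau$ are the root labels, $s_0,t_0$ the left subtrees and
$s_1,t_1$ the right subtrees of $s,t$. For sets of trees we write
$c(S,T)=\{c(s,t)\mid s\in S,\ t\in T\}$. Each $P\subseteq Q$ defines the
relation
\[
R_P=\{(s,t)\mid c(s,t)\in P\}.
\]
The relations of this form are the \emph{tree-automatic} binary relations.

\begin{defi}
A \emph{presentation} of a linear order $M$ is a pair $(L,R)$, given by
automata, where $L$ is a regular set of trees and $R$ is a tree-automatic
relation on $L$, such that some surjection $\nu:L\to M$ satisfies
$s\mathrel{R}t\iff\nu(s)<\nu(t)$.
\end{defi}

We do not require $\nu$ to be injective. A tree can be coded by a tuple of
finite subsets of $\{0,1\}^*$, so that we can speak about trees in WS2S,
the weak monadic second-order logic of the full binary tree. We use two
known results.

\begin{thm}[\cite{Doner,TW}]\label{Thm:ws2s}
A set of trees is regular, and a relation on trees is tree-automatic, if
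and only if it is definable in WS2S. The translations are effective, and
WS2S is decidable.
\end{thm}

\begin{thm}[\cite{TL}; see also \cite{BGLZ}]\label{Thm:chain}
Given a transitive tree-automatic relation $R$, one can decide whether
there is an infinite sequence of trees
$t_0\mathrel{R}t_1\mathrel{R}t_2\cdots$.
\end{thm}

A \emph{context} $C$ is a term that may also contain variables
$x_1,\ldots,x_n$ as leaves, each exactly once and in any order. We allow
$n=0$. Substitution of trees or sets of trees for the variables is written
$C[\,\cdots]$. By induction on $C$, there is a map $C^c:Q^n\to Q$ with
\begin{equation}\label{eq:morphism}
c\bigl(C[s_1,\ldots,s_n],C[t_1,\ldots,t_n]\bigr)
=C^c\bigl(c(s_1,t_1),\ldots,c(s_n,t_n)\bigr).
\end{equation}
If $D$ is a \emph{unary} context, i.e., has one variable, we put
$D^{-1}P=\{q\mid D^c(q)\in P\}$. For any set $S$ of trees, the map
$s\mapsto D[s]$ is an isomorphism from $(S,R_{D^{-1}P})$ onto $(D[S],R_P)$.

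\subsection{The rank of a set}

Let $R$ be any binary relation. An infinite sequence $S_0,S_1,\ldots$ of
nonempty sets is \emph{increasing} if $S_i\times S_j\subseteq R$ for all
$i<j$, and \emph{decreasing} if $S_j\times S_i\subseteq R$ for all $i<j$.
In either case it is \emph{monotone}.

\begin{defi}
By recursion on the ordinal $\alpha$, we say that $\rk(S,R)\geq\alpha$ if
$S$ is nonempty and, for each $\beta<\alpha$, there is a monotone sequence
of subsets $S_j$ of $S$ with $\rk(S_j,R)\geq\beta$ for all $j$. The
\emph{rank} $\rk(S,R)$ is the largest such $\alpha$. It is $\infty$ if all
ordinals qualify, and $-1$ if $S$ is empty.
\end{defi}

The definition is sound because the qualifying ordinals are closed
downwards and under limits. We abbreviate $\rk(S,R_P)$ to $\rk(S,P)$, and
omit the relation when it is understood. Enlarging $S$ or $R$ cannot lower
the rank. We shall often use the following immediate fact.
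\begin{itemize}
\item[$(*)$] If the rank of $S$ is an ordinal, then every monotone sequence
of subsets of $S$ has a member of smaller rank than $S$.
\end{itemize}

\begin{lem}\label{Lem:union}
$\rk(S\cup T)=\max\{\rk(S),\rk(T)\}$.
\end{lem}

\begin{proof}
We show by induction that $\rk(S\cup T)\geq\alpha$ implies that the maximum
is at least $\alpha$. This is clear if $\alpha$ is zero or a limit. If
$\alpha=\beta+1$, take a monotone sequence of sets $U_j\subseteq S\cup T$
of rank at least $\beta$. For each $j$, one of $U_j\cap S$ and $U_j\cap T$
has rank at least $\beta$, and the same choice works for infinitely many
$j$.
\end{proof}

\subsection{Synchronization trees as tests}

For a family $\X$ of sets, let $a(\X)$ consist of the sets that have a
monotone sequence of subsets in $\X$. Following the translation
of~\cite[Section~3.2]{ACEI}, we regard a synchronization tree over the
action $a$ as an operation on a parameter $\X$. Sequential product is
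composition of operations, and we read sum as intersection. The scheme
\[
Z_0=a,\qquad Z_{k+1}=Z_{k+1}\cdot Z_k+Z_k
\]
defines the trees $Z_{k+1}=\sum_{n\geq1}Z_k^n$, and hence the operations
$Z_{k+1}(\X)=\bigcap_{n\geq1}Z_k^n(\X)$.

Let $\X_\alpha$ be the family of sets of rank at least $\alpha$. Then
$a(\X_\alpha)=\X_{\alpha+1}$, and by induction
$Z_k(\X_\alpha)=\X_{\alpha+\omega^k}$. So a set has rank at least
$\omega^{k+1}$ exactly when it passes arbitrarily long sequential products
of the test $Z_k$. The next lemma says how a sequential product of tests
can be passed by substitution.

\begin{lem}\label{Lem:product}
Let $R$ and $R'$ be relations. Suppose that each element $s$ of a nonempty
set $S$ is assigned a set $Y(s)$ with $\rk(Y(s),R)\geq\alpha$, and that
$s\mathrel{R'}t$ implies $Y(s)\times Y(t)\subseteq R$. If
$\rk(S,R')\geq\beta$, then
\[
\rk\Bigl(\bigcup_{s\in S}Y(s),R\Bigr)\geq\alpha+\beta.
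\]
\end{lem}

\begin{proof}
We use induction on $\beta$; the zero and limit cases are clear. If
$\beta=\beta'+1$, take an $R'$-monotone sequence of sets $S_j\subseteq S$
of rank at least $\beta'$. The sets $\bigcup_{s\in S_j}Y(s)$ form an
$R$-monotone sequence, and each has rank at least $\alpha+\beta'$.
\end{proof}

\subsection{Interval orders}

Even if $R$ is a linear order, the relation $Y(s)\times Y(t)\subseteq R$
need not be one. We therefore work in a larger class. A relation $R$ is an
\emph{interval order} on a set if, on that set, it is irreflexive and
\begin{equation}\label{eq:interval}
s\mathrel{R}t\ \text{ and }\ s'\mathrel{R}t'
\quad\Longrightarrow\quad
s\mathrel{R}t'\ \text{ or }\ s'\mathrel{R}t.
\end{equation}
Taking $s'=t$ shows that interval orders are transitive. Strict linear
orders are interval orders. So are the converse of an interval order and
its inverse image under any map.

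\begin{lem}\label{Lem:lift}
If $R$ is an interval order on $S$, then the relation
$X\times Y\subseteq R$ is an interval order on the nonempty subsets of $S$.
\end{lem}

\begin{proof}
Irreflexivity is clear. Let $X\times Y\subseteq R$ and
$X'\times Y'\subseteq R$. If the conclusion of \eqref{eq:interval} fails
for these sets, there are pairs $(s,t')\in X\times Y'$ and
$(s',t)\in X'\times Y$ outside $R$. These four elements violate
\eqref{eq:interval}.
\end{proof}

\section{Comparison between substitution and sequential product}
\label{Sect:comparison}

In this section we fix an automaton and characterize rank at least
$\omega^{k+1}$ in terms of rank at least $\omega^k$. We first introduce the
sets into which we cut trees. We then show that each splitting of such a
set can be charged to a single variable, and finally count the variables
that are charged.

\subsection{Cells and boxes}

Two trees are of the same sort if they have the same triple
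$(c(t,t),c(t,\bot),c(\bot,t))$. This is a congruence of finite index. Its
classes, called \emph{sorts}, are regular sets. A \emph{cell} is a set
$C[A_1,\ldots,A_n]$, where $C$ is a context and the $A_i$ are sorts. Each
sort is a cell, and each cell lies within one sort.

\begin{lem}\label{Lem:cells}
Let $S$ be a cell and let $u,v$ be trees. Then $S$ is a finite union of
cells on each of which $c(u,z)$ and $c(z,v)$ are independent of $z$.
\end{lem}

\begin{proof}
Let $h$ exceed the depths of $u$, $v$ and the context defining $S$. Given
$z\in S$, replace each of its subterms at depth $h$ by the sort of that
subterm. This gives a cell $S_z$ containing $z$, and only finitely many
cells arise. Since being of the same sort is a congruence,
$S_z\subseteq S$. When $c(u,z)$ and $c(z,v)$ are evaluated, the subterms of
$z$ at depth $h$ are paired with $\bot$. Hence both colours are constant
on $S_z$.
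\end{proof}

Fix a context $C$ with $n$ variables and a set $P\subseteq Q$. For a tuple
$B=(A_1,\ldots,A_n)$ of nonempty sets of trees and $i\in[n]$, let $P_i(B)$
be the set of colours $q$ such that
\[
C^c(q_1,\ldots,q_{i-1},q,q_{i+1},\ldots,q_n)\in P
\quad\text{whenever } q_l\in c(A_l,A_l) \text{ for all } l\neq i.
\]
These are the colours at $x_i$ that settle the comparison, whatever happens
at the other variables. Indeed, by \eqref{eq:morphism},
\begin{equation}\label{eq:robust}
c(s,t)\in P_i(B)\iff
C[A_1,\ldots,s,\ldots,A_n]\times C[A_1,\ldots,t,\ldots,A_n]\subseteq R_P,
\end{equation}
where $s$ and $t$ replace $A_i$. The set $P_i(B)$ can only grow when the
components of $B$ shrink.

A \emph{box} is a tuple $B=(A_1,\ldots,A_n)$ of cells, and a \emph{subbox}
is a box obtained by shrinking its components. For $i\in Y\subseteq[n]$,
let $P_{i,Y}$ be the value of $P_i$ after each component $A_l$ with
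$l\notin Y$ is replaced by a singleton subset. The choice of singletons is
immaterial, since $c(t,t)$ is constant on a cell.

We write $P_i^\circ$ for $P_{i,\{i\}}$. This set is the same for $B$ and
all its subboxes $B'$, and it contains each $P_i(B')$. Moreover,
$P_i^\circ=D^{-1}P$, where $D$ is obtained from $C$ by substituting a member
of $A_l$ for each $x_l$ with $l\neq i$. Consequently,
\begin{equation}\label{eq:below}
\rk(A_i,P')\leq\rk(C[B],P)\qquad\text{for all }P'\subseteq P_i^\circ.
\end{equation}

\subsection{Dominating variables}

In the next two lemmas, $B=(A_1,\ldots,A_n)$ is a box such that $R_P$ is an
interval order on $C[B]$. We write $\rk(B')$ for $\rk(C[B'],P)$.

\begin{lem}\label{Lem:dominate}
Suppose that $\rk(B)\geq\beta+1$. Then there are $i\in[n]$, a set
$P'\subseteq Q$ and subboxes $B_0,B_1,\ldots$ of $B$ such that
\begin{enumerate}
\item $\rk(B_j)\geq\beta$ and $P_i(B_j)=P'$ for all $j$, and
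\item the $i$th components of the $B_j$ form an $R_{P'}$-monotone sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Take a monotone sequence of sets $S_j\subseteq C[B]$ of rank at least
$\beta$. Let $R$ be $R_P$ or its converse, chosen so that the sequence is
$R$-increasing. Pick $u_j\in S_j$, and put
\[
I_j=\{z\in C[B]\mid u_{3j}\mathrel{R}z\mathrel{R}u_{3j+2}\}.
\]
Then $I_j$ contains $S_{3j+1}$, and the $I_j$ form an $R$-increasing
sequence by transitivity. Apply Lemma~\ref{Lem:cells} to each component of
$B$ and the corresponding subtrees of $u_{3j}$ and $u_{3j+2}$. By
\eqref{eq:morphism}, $I_j$ is a finite union of sets $C[B']$, with $B'$ a
subbox of $B$. By Lemma~\ref{Lem:union}, one of these subboxes, say
$B_j=(A_{1,j},\ldots,A_{n,j})$, has rank at least $\beta$.

By Ramsey's theorem we may pass to a subsequence for which the set
$c(A_{l,j},A_{l,j'})$ depends only on $l$ and on whether $j<j'$, $j=j'$ or
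$j>j'$. In particular, $P_i(B_j)$ is independent of $j$ for each $i$.

For $e\in\N^n$, let $S(e)=C[A_{1,e_1},\ldots,A_{n,e_n}]$, a subset of
$C[B]$. Write $e\prec e'$ if $S(e)\times S(e')\subseteq R$. This is an
interval order by Lemma~\ref{Lem:lift}. By \eqref{eq:morphism}, whether
$e\prec e'$ depends only on the signs of the numbers $e'_l-e_l$. Call
$J\subseteq[n]$ \emph{decisive} if $e\prec e'$ whenever $e_l<e'_l$ for
$l\in J$ and $e_l=e'_l$ for $l\notin J$. The set $[n]$ is decisive, and the
empty set is not.

Let $J$ be a minimal decisive set, and suppose that it is the disjoint
union of nonempty sets $J_1$ and $J_2$. Write $\langle x,y\rangle$ for the
vector equal to $x$ on $J_1$, to $y$ on $J_2$, and to $0$ elsewhere. We have
\[
\langle0,1\rangle\prec\langle1,2\rangle
\qquad\text{and}\qquad
\langle1,0\rangle\prec\langle2,1\rangle.
\]
By \eqref{eq:interval}, either $\langle0,1\rangle\prec\langle2,1\rangle$ or
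$\langle1,0\rangle\prec\langle1,2\rangle$. So $J_1$ or $J_2$ is decisive,
contrary to minimality. Thus $J=\{i\}$ for some $i$. By \eqref{eq:robust},
the sequence $(A_{i,j})_j$ is $R_{P'}$-monotone for $P'=P_i(B_0)$.
\end{proof}

The dominating variable may change from one splitting to the next. We keep
track of all the variables at once by means of a natural sum.

\begin{lem}\label{Lem:potential}
Let $\alpha$ be an ordinal. Suppose that for all $i\in[n]$ and
$P'\subseteq P_i^\circ$ we are given ordinals with
\[
\rk(A_i,P')=\lambda(i,P')+\mu(i,P').
\]
Suppose also that every subbox $B'=(A'_1,\ldots,A'_n)$ with
$\rk(B')\geq\alpha$ satisfies
\begin{equation}\label{eq:nodrop}
\rk(A'_i,P_i(B'))\geq\lambda(i,P_i(B'))\qquad\text{for all }i\in[n].
\end{equation}
Then $\rk(B)\leq\alpha+\bigoplus_{i,P'}\mu(i,P')$.
\end{lem}

\begin{proof}
For a subbox $B'$, let $\mu_{B'}(i,P')$ be the ordinal $\mu$ with
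$\rk(A'_i,P')=\lambda(i,P')+\mu$, or $0$ if $\rk(A'_i,P')<\lambda(i,P')$.
It cannot increase when $B'$ shrinks. Put
$\pi(B')=\bigoplus_{i,P'}\mu_{B'}(i,P')$. We prove that
$\rk(B')\leq\alpha+\pi(B')$ by induction on $\pi(B')$.

If this fails, apply Lemma~\ref{Lem:dominate} to $B'$ with
$\beta=\alpha+\pi(B')$, obtaining $i$, $P'$ and subboxes $B_j$. By $(*)$,
the $i$th component $A''_i$ of some $B_j$ satisfies
$\rk(A''_i,P')<\rk(A'_i,P')$. Since $\rk(B_j)\geq\alpha$ and
$P'=P_i(B_j)$, condition \eqref{eq:nodrop} gives
$\rk(A''_i,P')\geq\lambda(i,P')$. Hence $\mu_{B_j}(i,P')<\mu_{B'}(i,P')$,
and so $\pi(B_j)<\pi(B')$. The induction hypothesis now yields
$\rk(B_j)\leq\alpha+\pi(B_j)<\beta$, a contradiction.
\end{proof}

\begin{cor}\label{Cor:unary}
Let $R_P$ be an interval order on a cell $S$, and let $\gamma$ be $\infty$
or $\omega^k$ with $k\in\N$. If $\rk(S,P)\geq\gamma$, then there are a unary
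context $D$ and a sort $A$ with $D[A]\subseteq S$ and
$\rk(A,D^{-1}P)\geq\gamma$.
\end{cor}

\begin{proof}
Write $S=C[A_1,\ldots,A_n]$ with sorts $A_i$. If
$\rk(A_i,P_i^\circ)<\gamma$ for every $i$, then Lemma~\ref{Lem:potential},
with $\alpha=0$ and $\lambda=0$, gives $\rk(S,P)<\gamma$. So
$\rk(A_i,P_i^\circ)\geq\gamma$ for some $i$. Take $A=A_i$, and obtain $D$
by substituting a member of $A_l$ for each other variable $x_l$.
\end{proof}

\subsection{Cascades}

An \emph{admissible pair} $(A,P)$ consists of a sort $A$ and a set
$P\subseteq Q$ such that $R_P$ is an interval order on $A$. Its rank is
$\rk(A,P)$. There are finitely many admissible pairs. Let $\K_k$ be the set
of those of rank at least $\omega^k$, and $\K_\infty$ the set of those of
rank $\infty$. Thus
\[
\K_0\supseteq\K_1\supseteq\cdots\supseteq\K_\infty.
\]

Suppose that $(A,P)$ is admissible and that $C[A_1,\ldots,A_n]\subseteq A$
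for sorts $A_i$. By \eqref{eq:robust} and Lemma~\ref{Lem:lift}, all the
pairs $(A_i,P_{i,Y})$ are then admissible.

\begin{defi}
A \emph{$k$-cascade of length $n$} in an admissible pair $(A,P)$ consists of
a context $C$ and sorts $A_1,\ldots,A_n$ such that
$C[A_1,\ldots,A_n]\subseteq A$ and
\[
(A_i,P_{i,\{i,\ldots,n\}})\in\K_k\qquad\text{for all }i\in[n].
\]
\end{defi}

In words, each variable passes the test $Z_k$ when the earlier variables
are fixed and the later ones range freely.

\begin{lem}\label{Lem:cascade}
Suppose that $(A,P)$ has a $k$-cascade of length $n$, and that every pair
in $\K_k$ has rank at least the ordinal $\gamma$. Then
$\rk(A,P)\geq\gamma\cdot n$.
\end{lem}

\begin{proof}
We show by downward induction on $i$ that, for all
$t_1\in A_1,\ldots,t_i\in A_i$,
\[
\rk\bigl(C[t_1,\ldots,t_i,A_{i+1},\ldots,A_n],P\bigr)\geq\gamma\cdot(n-i).
\]
This is trivial for $i=n$. To pass from $i$ to $i-1$, apply
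Lemma~\ref{Lem:product} to the set $A_i$, the relation defined by
$P_{i,\{i,\ldots,n\}}$, and the sets
$Y(s)=C[t_1,\ldots,t_{i-1},s,A_{i+1},\ldots,A_n]$. Its hypotheses hold by
\eqref{eq:robust} and the induction hypothesis.
\end{proof}

We can now prove the converse announced in the introduction.

\begin{thm}\label{Thm:cascade}
An admissible pair belongs to $\K_{k+1}$ if and only if it belongs to
$\K_\infty$ or has $k$-cascades of unbounded length.
\end{thm}

\begin{proof}
Put $\gamma=\omega^k$. Sufficiency follows from Lemma~\ref{Lem:cascade}.
For necessity, let $(A,P)$ be admissible, with
$\omega^{k+1}\leq\rk(A,P)<\infty$.

There are finitely many sorts and finitely many subsets of $Q$. So there is
an integer $N\geq1$ such that, for every sort $A'$ and every
$P'\subseteq Q$,
\begin{equation}\label{eq:gap}
\rk(A',P')<\omega^{k+1}\quad\Longrightarrow\quad\rk(A',P')<\gamma\cdot N.
\end{equation}
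Let $m\geq1$ be an arbitrary integer. We construct a $k$-cascade of length
at least $m/(N2^{|Q|})$.

\medskip
\emph{Claim 1.} Some cell $S\subseteq A$ satisfies $\rk(S,P)=\gamma\cdot m$.

Among the cells contained in $A$ of rank at least $\gamma\cdot m$, choose
$S$ of least rank. This rank is an ordinal. Suppose that it exceeds
$\gamma\cdot m$. Lemma~\ref{Lem:dominate}, for the context $x_1$ and the box
$(S)$, gives an $R_P$-monotone sequence of cells in $S$, all of rank at
least $\gamma\cdot m$. By $(*)$, this contradicts the choice of $S$.

\medskip
Write $S=C[B_0]$, where $B_0=(A^0_1,\ldots,A^0_n)$ is a tuple of sorts. For
a nonempty set $T\subseteq A^0_i$ and $P'\subseteq P_i^\circ$, let
$w(T,P')$ be the largest integer $w$ with $\gamma\cdot w\leq\rk(T,P')$. By
\eqref{eq:below} and \eqref{eq:gap}, it exists and satisfies
$0\leq w(T,P')<N$.

\medskip
\emph{Claim 2.} There are boxes $B_j=(A^j_1,\ldots,A^j_n)$ and indices
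$i_j$, for $j\in[m]$, such that $B_j$ is a subbox of $B_{j-1}$,
$\rk(B_j)\geq\gamma\cdot(m-j)$, and
\begin{equation}\label{eq:drop}
w(A^j_{i_j},F_j)<w(A^{j-1}_{i_j},F_j),
\qquad\text{where }F_j=P_{i_j}(B_j).
\end{equation}

Given $B_{j-1}$, put $\alpha=\gamma\cdot(m-j)$ and
$\lambda(i,P')=\gamma\cdot w(A^{j-1}_i,P')$. The remainders $\mu(i,P')$ of
Lemma~\ref{Lem:potential} are below $\gamma$, and so is their natural sum.
Since $\rk(B_{j-1})\geq\alpha+\gamma$, the conclusion of that lemma fails
for $B_{j-1}$. Hence some subbox $B_j$ of rank at least $\alpha$ violates
\eqref{eq:nodrop} at some index $i_j$. This is \eqref{eq:drop}.

\medskip
For a fixed $i$, the number $\sum_{P'\subseteq P_i^\circ}w(A^j_i,P')$ is
less than $N2^{|Q|}$. It does not increase with $j$, and it decreases
whenever $i_j=i$. The sequence $i_1,\ldots,i_m$ therefore has at least
$m/(N2^{|Q|})$ distinct values. Choose $J\subseteq[m]$ containing exactly
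one occurrence of each value.

Let $j\in J$. By \eqref{eq:drop}, $\rk(A^{j-1}_{i_j},F_j)\geq\gamma$. By
\eqref{eq:robust} and Lemma~\ref{Lem:lift}, $R_{F_j}$ is an interval order
on $A^0_{i_j}$, and hence on the cell $A^{j-1}_{i_j}$. So
Corollary~\ref{Cor:unary} gives a unary context $D_j$ and a sort $E_j$ with
\[
D_j[E_j]\subseteq A^{j-1}_{i_j}
\qquad\text{and}\qquad
\rk(E_j,D_j^{-1}F_j)\geq\gamma.
\]
Form a context $C'$ from $C$ as follows. For $j\in J$, replace $x_{i_j}$ by
$D_j[y_j]$, where $y_j$ is a new variable, to which we assign the sort
$E_j$. Replace each remaining $x_l$ by a member of $A^m_l$. Number the
variables $y_j$ in increasing order of $j$. The resulting cell lies in $S$.

It remains to check that this is a $k$-cascade. Fix $j\in J$. Give each
earlier variable $y_{j'}$ the colour $c(t,t)$ with $t\in E_{j'}$, and each
later one any colour in $c(E_{j'},E_{j'})$. We claim that the colour
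obtained at the position of $x_l$, for $l\neq i_j$, belongs to
$c(A^j_l,A^j_l)$. If $l=i_{j'}$ with $j'\in J$ and $j'>j$, this holds
because
\[
D_{j'}[E_{j'}]\subseteq A^{j'-1}_l\subseteq A^j_l.
\]
Otherwise that colour is $c(t,t)$ for some $t\in A^0_l$. This value is the
same for all members of the sort $A^0_l$, including those of $A^j_l$.

Since $F_j=P_{i_j}(B_j)$, giving $y_j$ any colour in $D_j^{-1}F_j$ now
produces a colour in $P$ at the root. So the set of colours that the
definition of a cascade attaches to $y_j$ contains $D_j^{-1}F_j$. The
corresponding admissible pair has rank at least $\gamma$, as required.
\end{proof}

\begin{exa}
Consider the tables of the introduction, and the context whose $r$
variables stand for the rows of a table with $r$ rows. In order (a), the
comparison of the $i$th rows settles the comparison of two tables whenever
the earlier rows agree. Each variable thus carries a relation of rank
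$\omega$, and Lemma~\ref{Lem:product} gives rank $\omega\cdot r$. In order
(b), as long as a later row ranges freely, only a difference in the
\emph{lengths} of the $i$th rows settles the comparison. The relation `is
shorter than' has rank $1$. Only the last variable carries a relation of
rank $\omega$, and the same lemma gives $\omega+(r-1)$.
\end{exa}

\section{Cascades and logic}\label{Sect:logic}

We now compute the sets $\K_k$. A cascade involves a linear ordering of
unboundedly many variables, over which monadic logic cannot quantify.
However, this ordering can be found greedily.

\begin{lem}\label{Lem:greedy}
Given the set $\K_k$, one can decide whether an admissible pair $(A,P)$ has
$k$-cascades of unbounded length.
\end{lem}

\begin{proof}
Consider a context $C$ and sorts with $C[A_1,\ldots,A_n]\subseteq A$. We
claim that the variables can be renumbered to give a $k$-cascade if and
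only if
\begin{equation}\label{eq:greedy}
\text{every nonempty }Y\subseteq[n]\text{ has an element }i
\text{ with }(A_i,P_{i,Y})\in\K_k.
\end{equation}
If \eqref{eq:greedy} holds, choose the first variable by taking $Y=[n]$,
the second by taking for $Y$ the remaining indices, and so on. Conversely,
given a cascade and a nonempty $Y$, let $i=\min Y$. Then $P_{i,Y}$ contains
$P_{i,\{i,\ldots,n\}}$, so the admissible pair $(A_i,P_{i,Y})$ belongs to
$\K_k$.

Code $C$ and the sorts by the finite term in which $x_i$ is replaced by a
leaf labelled $A_i$. The inclusion $C[A_1,\ldots,A_n]\subseteq A$ is a
regular property of the code. For each $q\in Q$, the statement
$q\in P_{i,Y}$ is expressible in WS2S in terms of the code, the leaf $i$
and the set of leaves $Y$: one quantifies over the runs of the automaton
that have permitted colours at the labelled leaves. As $\K_k$ is a given
finite set, \eqref{eq:greedy} is expressible too. So the codes of
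$k$-cascades form an effectively regular tree language.

Take the frontiers of these codes and erase the symbols $\bot$. The result
is an effectively context-free language, whose word lengths are the lengths
of the $k$-cascades. Finiteness of context-free languages is decidable.
\end{proof}

\begin{lem}\label{Lem:infty}
The set $\K_\infty$ is computable from the automaton.
\end{lem}

\begin{proof}
Admissibility is decidable by Theorem~\ref{Thm:ws2s}. For a set $\K$ of
admissible pairs and $P\subseteq Q$, call a set of trees
\emph{$(\K,P)$-good} if it has the form $D[E]$, where $D$ is a unary context
and $(E,D^{-1}P)\in\K$. Say that $\K$ \emph{splits} if, for each
$(A,P)\in\K$, the sort $A$ has $(\K,P)$-good subsets $S$ and $T$ with
$S\times T\subseteq R_P$. A unary context is a tree with a marked position,
so this property is expressible in WS2S and is decidable. It suffices to
show that $\K_\infty$ is the largest set that splits.

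Let $(A,P)\in\K_\infty$, and choose an ordinal $\beta$ above all the ordinal
ranks of subsets of $A$ with respect to $R_P$. Lemma~\ref{Lem:dominate},
for the context $x_1$, gives cells $S,T\subseteq A$ of rank at least
$\beta$ with $S\times T\subseteq R_P$. Both have rank $\infty$, so by
Corollary~\ref{Cor:unary} both have $(\K_\infty,P)$-good subsets. Thus
$\K_\infty$ splits.

Conversely, let $\K$ be nonempty and split, and let $(A,P)\in\K$ have the
least rank $\rho$ among its members. Every $(\K,P)$-good set has rank at
least $\rho$. By composing contexts, we see that every such set has good
subsets $S,T$ with $S\times T\subseteq R_P$. Starting from $A$, repeatedly
keep $S$ and split $T$. This gives an increasing sequence of good subsets
of $A$. By $(*)$, $\rho=\infty$, so $\K\subseteq\K_\infty$.
\end{proof}

\begin{prop}\label{Prop:compute}
The set $\K_k$ is computable from the automaton and $k$. Moreover, every
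admissible pair outside $\K_\infty$ has rank below $\omega^\omega$.
\end{prop}

\begin{proof}
An admissible pair $(A,P)$ belongs to $\K_0$ exactly when the restriction
of $R_P$ to $A$, or its converse, has an infinite sequence as in
Theorem~\ref{Thm:chain}. Both relations are transitive, so $\K_0$ is
computable. Theorem~\ref{Thm:cascade} and Lemmas~\ref{Lem:greedy}
and~\ref{Lem:infty} compute $\K_{k+1}$ from $\K_k$.

Choose $k$ with $\K_k=\K_{k+1}$. Suppose that $\K_k\neq\K_\infty$, and take
a pair in $\K_k$ of least rank $\rho$. Then $1\leq\rho<\infty$. Since the
pair is in $\K_{k+1}$, it has a $k$-cascade of length at least two.
Lemma~\ref{Lem:cascade} gives $\rho\geq\rho\cdot2$, which is impossible.
Hence all the pairs outside $\K_\infty$ have rank below $\omega^k$.
\end{proof}

For linear orders, the second assertion recovers the known bounds
of~\cite{Delhomme,Hus13} in the scattered case.

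\section{Linear orders and ordinals}\label{Sect:orders}

So far we can compare a rank with each $\omega^k$. To determine it exactly,
we pass to quotients.

\subsection{Quotients and the Hausdorff rank}

Let $M$ be a linear order and $\gamma\geq1$ an ordinal. Write
$x\sim_\gamma y$ if the set of elements strictly between $x$ and $y$ has
rank below $\gamma$. By Lemma~\ref{Lem:union}, this is an equivalence
relation with convex classes, so $M/{\sim_\gamma}$ is a linear order. We
write $I/{\sim_\gamma}$ for the image of a subset $I$.

\begin{lem}\label{Lem:quotient}
For every convex $I\subseteq M$ and every ordinal $\beta\geq1$,
\[
\rk(I)\geq\gamma+\beta\iff\rk(I/{\sim_\gamma})\geq\beta.
\]
\end{lem}

\begin{proof}
Note first that if $S_0,S_1,\ldots$ is a monotone sequence of sets of rank
at least $\gamma$, then the images of $S_0,S_2,S_4,\ldots$ form a monotone
sequence in the quotient. We now use induction on $\beta$.

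For $\beta=1$, this observation gives the implication from left to right.
Conversely, take a strictly monotone sequence of pairwise inequivalent
points of $I$. The open intervals between consecutive points form a
monotone sequence of subsets of $I$ of rank at least $\gamma$.

Let $\beta=\beta'+1$ with $\beta'\geq1$. The members of a monotone sequence
may be replaced by their convex hulls. From left to right, apply the
observation and the induction hypothesis to convex sets of rank at least
$\gamma+\beta'$. From right to left, apply the induction hypothesis to the
inverse images in $I$ of convex sets of rank at least $\beta'$. The limit
case is immediate.
\end{proof}

Recall that a linear order is \emph{scattered} if it contains no copy of
the rationals. Let $H_0$ be the class of orders with at most one element.
For $\alpha>0$, let $H_\alpha$ be the class of $\Z$-indexed sums of orders
from $\bigcup_{\beta<\alpha}H_\beta$. By the \emph{Hausdorff rank} of a
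countable scattered order we mean the least $\alpha$ such that the order is
a finite sum of members of $H_\alpha$; this is also called its
$\mathrm{VD}_*$-rank. The following facts are standard, and we include the
short proof for our definition of rank.

\begin{lem}\label{Lem:meaning}
Let $M$ be a nonempty countable linear order.
\begin{enumerate}
\item $M$ is scattered if and only if $\rk(M)<\infty$.
\item In that case, $\rk(M)$ is the Hausdorff rank of $M$.
\item If $M$ is a well-order of type $\xi$, then $\rk(M)\geq\beta$ if and
only if $\xi\geq\omega^\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The rationals contain an increasing sequence of copies of themselves,
so have rank $\infty$ by $(*)$. Conversely, a set of rank $\infty$ contains
three consecutive subsets of rank $\infty$. Choosing a point of the middle
one and repeating in the outer ones produces an infinite dense suborder.

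(2) We show by induction that $\rk(M)\leq\alpha$ if and only if $M$ is a
finite sum of members of $H_\alpha$. For $\alpha=0$, both say that $M$ is
finite. Let $\alpha>0$. In a member of $H_\alpha$, every subset bounded on
both sides has rank below $\alpha$. The second member of a monotone sequence
is so bounded. Hence members of $H_\alpha$, and their finite sums, have
rank at most $\alpha$. Conversely, if $\rk(M)\leq\alpha$, then
$M/{\sim_\alpha}$ is finite by Lemma~\ref{Lem:quotient}. Each class is a
$\Z$-indexed sum of intervals that are bounded in the class, and hence have
rank below $\alpha$. By the induction hypothesis, the class is in
$H_\alpha$.

(3) This follows by induction on $\beta$, since monotone sequences in a
well-order are increasing and $\omega^{\beta+1}=\omega^\beta\cdot\omega$.
\end{proof}

Let $(L,R)$ present $M$ through $\nu$. An induction on ranks shows that
each $S\subseteq L$ has the same rank as $\nu(S)$. For $\beta\geq1$, define
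a relation $R^{(\beta)}$ on $L$ by
\[
s\mathrel{R^{(\beta)}}t\iff
\rk\bigl(\{z\in L\mid s\mathrel{R}z\mathrel{R}t\},R\bigr)\geq\beta.
\]

\begin{prop}\label{Prop:definable}
Given a presentation $(L,R)$ of $M$ and an ordinal $\beta$ in Cantor normal
form with $1\leq\beta<\omega^\omega$, one can compute an automaton for
$R^{(\beta)}$. The pair $(L,R^{(\beta)})$ is a presentation of
$M/{\sim_\beta}$.
\end{prop}

\begin{proof}
The second assertion follows from the first and the definitions. By a
product construction, choose an automaton such that $R=R_P$ and $L$ is a
union of sorts.

First let $\beta=\omega^k$. By Lemma~\ref{Lem:cells}, the set
$\{z\in L\mid s\mathrel{R}z\mathrel{R}t\}$ is a finite union of cells. By
Lemma~\ref{Lem:union} and Corollary~\ref{Cor:unary}, it has rank at least
$\omega^k$ exactly when it contains a set $D[A]$, where $D$ is a unary
context and $(A,D^{-1}P)\in\K_k$. Proposition~\ref{Prop:compute} supplies
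$\K_k$, so we can write this condition in WS2S and apply
Theorem~\ref{Thm:ws2s}.

In general, write $\beta$ as a finite sum of powers of $\omega$, and use
induction on the number of terms, for all presentations at once. Let
$\beta=\gamma+\beta'$, with $\gamma=\omega^k$ and $\beta'\geq1$. The image
in $M/{\sim_\gamma}$ of an open interval $(x,y)$ differs by at most two
points from the open interval between the classes of $x$ and $y$. This does
not affect whether its rank is at least $\beta'$. By
Lemma~\ref{Lem:quotient},
\[
R^{(\gamma+\beta')}=\bigl(R^{(\gamma)}\bigr)^{(\beta')},
\]
and the induction hypothesis applies to $(L,R^{(\gamma)})$.
\end{proof}

\begin{thm}\label{Thm:rank}
Given a presentation of a linear order, one can decide whether the order is
scattered and, if it is, compute its Hausdorff rank.
\end{thm}

\begin{proof}
We may assume that $L$ is nonempty. Choose an automaton as in the previous
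proof. For each sort $A\subseteq L$, the pair $(A,P)$ is admissible, and
$\rk(L)$ is the largest of the ranks of these pairs. So the order is
scattered exactly when none of them belongs to $\K_\infty$. This is
decidable by Lemma~\ref{Lem:infty}.

In the scattered case, $\rk(L)<\omega^\omega$ by
Proposition~\ref{Prop:compute}. Extend the presentation by a new least
element $s$ and a new greatest element $t$. For $1\leq\beta<\omega^\omega$,
we have $\rk(L)\geq\beta$ if and only if $s\mathrel{R^{(\beta)}}t$ in the
extended presentation. This is decidable by
Proposition~\ref{Prop:definable}. Run through an effective enumeration of
the ordinals $\beta<\omega^\omega$ until $\rk(L)\geq\beta$ holds and
$\rk(L)\geq\beta+1$ fails.
\end{proof}

\subsection{Cantor normal forms}

\begin{thm}\label{Thm:cnf}
Given a presentation of a linear order, one can decide whether it is a
well-order and, if it is, compute the Cantor normal form of its order type.
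\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{Thm:chain}, applied to the converse of
$R$. Suppose that $(L,R)$ presents the ordinal
\[
\omega^{\beta_1}+\cdots+\omega^{\beta_r},
\qquad\beta_1\geq\cdots\geq\beta_r.
\]
If $L$ is empty, then $r=0$ and we stop. Otherwise,
Lemma~\ref{Lem:meaning} gives $\beta_1=\rk(L)$, and Theorem~\ref{Thm:rank}
computes this exponent in Cantor normal form.

Let $L'$ be the set of trees that represent ordinals at least
$\omega^{\beta_1}$. If $\beta_1=0$, then
$L'=\{t\mid\exists s.\ s\mathrel{R}t\}$. If $\beta_1\geq1$, then
Lemma~\ref{Lem:meaning}(3) shows that
\[
L'=\{t\mid\exists s.\ s\mathrel{R^{(\beta_1)}}t\};
\]
one may always take for $s$ a representative of $0$. In both cases $L'$ is
effectively regular. The restriction of $R$ to $L'$ presents
$\omega^{\beta_2}+\cdots+\omega^{\beta_r}$. We output $\beta_1$ and continue
with this presentation. The procedure stops after $r$ rounds.
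\end{proof}

\begin{cor}\label{Cor:iso}
It is decidable whether two tree-automatic well-orders are isomorphic. When
they are, the isomorphism is computable, uniformly in the presentations.
\end{cor}

\begin{proof}
Compare the Cantor normal forms. To find the image of a tree $t$, compute
the order type of the regular set $\{s\mid s\mathrel{R}t\}$. Then search the
second presentation for a tree whose set of predecessors has the same type.
\end{proof}

By Kuske's theorem~\cite{Kuske}, `well-orders' cannot be replaced by
`scattered linear orders' in Corollary~\ref{Cor:iso}.

\section{Open questions}\label{Sect:open}

Our methods leave the following problems unresolved.
\begin{itemize}
\item What is the complexity of the isomorphism problem for tree-automatic
ordinals? Each quotient in Proposition~\ref{Prop:definable} requires a new
automaton, and our proof gives no elementary bound.
\item Is the ordinal height of a tree-automatic well-founded partial order
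computable? Lemma~\ref{Lem:dominate} depends on \eqref{eq:interval}, which
already fails for the product order on $\N^2$.
\item Is isomorphism decidable for scattered linear orders presented by
automata on words? The undecidability result of~\cite{Kuske} concerns
trees, and ranks alone do not classify these orders.
\end{itemize}

\end{document}
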